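\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\K}{\mathcal{K}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Cu}{\operatorname{Cu}}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Traceless C*-algebras with $1$-comparison]{Traceless C*-algebras with $1$-comparison are purely infinite}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Purely infinite C*-algebras, Cuntz comparison, non-exact C*-algebras}
\subjclass[2020]{Primary: 46L05, 46L35}

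\begin{abstract}
Kirchberg and R\o rdam asked whether every weakly purely infinite C*-algebra is purely infinite. We prove this for all C*-algebras with $1$-comparison. More precisely, a C*-algebra is purely infinite if and only if it is traceless and has $1$-comparison. We assume neither exactness nor separability, and the ideal structure is arbitrary. The question without a comparison hypothesis is not settled here.
\end{abstract}

\maketitle

\section*{INTRODUCTION}

Cuntz \cite{cuntz} introduced pure infiniteness for simple C*-algebras. Kirchberg and R\o rdam \cite{kr00,kr02} extended it to non-simple C*-algebras in three ways, which they called weak pure infiniteness, pure infiniteness, and strong pure infiniteness. They asked whether the three notions agree (\cite[Question 9.5]{kr02}, also \cite[Problem LXXII]{stw}), and showed that they do for simple C*-algebras and for C*-algebras of real rank zero. The first two notions were later shown to agree when the primitive ideal space is Hausdorff and finite dimensional \cite{bk}, and in topological dimension zero \cite{er}.

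In September 2026, OpenAI \cite{oai} proved that pure infiniteness always implies strong pure infiniteness, and that weak pure infiniteness implies pure infiniteness for exact C*-algebras. What remains is the second implication for C*-algebras that are not exact. A natural approach is to construct isometries locally over the primitive ideal space and then glue them. Recent work of Ravnanger, R\o rdam and Toyota \cite{rrt} shows that such gluing is impossible in general. Answering a question from \cite{brr}, they found a pullback of two unital properly infinite C*-algebras that is not properly infinite.

Another approach is through comparison. R\o rdam \cite{rordamZ} observed that a traceless C*-algebra with almost unperforated Cuntz semigroup is purely infinite. Almost unperforation is the case $m=0$ of the property of $m$-comparison \cite{opr,robert}. For $m \geq 1$, the same argument gives only that the sum of $m+1$ copies of any positive element is properly infinite, which is weak pure infiniteness.

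Here we treat the case $m=1$ for arbitrary C*-algebras. We will show that a traceless C*-algebra with $1$-comparison is purely infinite. Equivalently, suppose that a positive element of the stabilization is Cuntz below $b \oplus c$ whenever it lies both in the ideal generated by $b$ and in the ideal generated by $c$. Then it is already Cuntz below $b$. It follows that pure infiniteness passes through approximations by sums of two order zero maps. The main step is a substitute for the gluing of isometries. It implies, for example, that the pullback in \cite{rrt} still contains two orthogonal full positive elements.

This is a partial answer to the question of Kirchberg and R\o rdam. Our gluing lemma produces two orthogonal elements, and we do not know how to produce arbitrarily many. We also do not know whether the hypothesis above is enough if it is assumed only for $b=c$.

Section 1 fixes notation and reformulates the hypothesis. Section 2 contains three lemmas that produce orthogonal elements in arbitrary C*-algebras. Section 3 deals with full elements of unital C*-algebras, and section 4 deduces a perturbation theorem. The main theorem and its consequences are in section 5.

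\section{DEFINITIONS AND FIRST CONSEQUENCES}\label{sec:def}

\subsection{CONVENTIONS}\label{sec:conv}
Let $A$ be a C*-algebra.

\noindent (1) Ideals are closed and two-sided. We write $\Id(a)$ for the ideal generated by $a$, and $\Her(a) = \overline{aAa}$ for $a \in A_{+}$. Expressions such as $1-a$ are formed in the unitization.

\noindent (2) The spectrum $\widehat{A}$ is the space of unitary equivalence classes of irreducible representations. Each $\pi \in \widehat{A}$ is extended unitally to the unitization. For an ideal $I$, we identify $\widehat{A/I}$ with the closed set $\{\pi \in \widehat{A} : \pi(I) = 0\}$. We have $a \in \Id(b)$ if and only if every $\pi \in \widehat{A}$ that vanishes on $b$ vanishes on $a$.

\noindent (3) Compact sets need not be Hausdorff. For $a \in A$, the function $\pi \mapsto \norm{\pi(a)}$ is lower semicontinuous, and $\{\pi : \norm{\pi(a)} \geq \epsilon\}$ is compact for every $\epsilon > 0$ \cite[3.3.2 and 3.3.7]{dixmier}.

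\noindent (4) Let $D$ be a hereditary C*-subalgebra, let $J$ be an ideal, and let $\pi \in \widehat{A}$. If $\pi(D) \neq 0$ and $\pi(J) \neq 0$, then $\pi(D \cap J) \neq 0$. Indeed, $dJd \subset D \cap J$ for $d \in D_{+}$, and $\pi(J)$ acts non-degenerately. We use this without further comment.

\noindent (5) We write $a \precsim b$ for Cuntz subequivalence in $(A \otimes \K)_{+}$, and $a^{\oplus n}$ for the direct sum of $n$ copies of $a$. If $b,c \in \Her(a)_{+}$ are orthogonal, then $b \oplus c \precsim a$. If $a \in M_{n}(A)_{+}$, $b \in A_{+}$, $a \precsim b$, and $\epsilon > 0$, then there is a row $x \in M_{1,n}(A)$ with $x^{*}x = (a-\epsilon)_{+}$ and $xx^{*} \in \Her(b)$ \cite[Proposition 2.4]{rordamUHF}.

\noindent (6) A positive element $a$ is \textbf{properly infinite} if $a \oplus a \precsim a$. We allow $a = 0$. A unital C*-algebra is properly infinite if its unit is, and the zero algebra is included. The algebra $A$ is \textbf{purely infinite} if every $a \in A_{+}$ is properly infinite \cite[Theorem 4.16]{kr00}. It is \textbf{weakly purely infinite} if there is an $n$ such that $a^{\oplus n}$ is properly infinite for every $a \in A_{+}$. Both properties pass to $A \otimes \K$. If $A$ is purely infinite, $a,b \in (A \otimes \K)_{+}$, and $a \in \Id(b)$, then $a \precsim b$. See \cite[Section 4]{kr00} and \cite[Section 4]{kr02} for these facts.

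\noindent (7) A \textbf{functional} on the Cuntz semigroup $\Cu(A)$ is an additive, order preserving map to $[0,\infty]$ that preserves zero and suprema of increasing sequences. Functionals correspond to lower semicontinuous $2$-quasitraces \cite{ers}. We call $A$ \textbf{traceless} if every functional takes only the values $0$ and $\infty$.

\noindent (8) For $x,y \in \Cu(A)$, write $x <_{s} y$ if $(k+1)x \leq ky$ for some $k \geq 1$. The algebra $A$ has \textbf{$1$-comparison} if $x <_{s} y_{0}$ and $x <_{s} y_{1}$ together imply $x \leq y_{0}+y_{1}$.

\subsection{THE TWO-SUMMAND PROPERTY}

\begin{definition}\label{def:two}
A C*-algebra $A$ has the \textbf{two-summand property} if $a \precsim b \oplus c$ for all $a,b,c \in (A \otimes \K)_{+}$ with $a \in \Id(b) \cap \Id(c)$.
\end{definition}

\begin{proposition}\label{prop:traceless}
A traceless C*-algebra with $1$-comparison has the two-summand property.
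\end{proposition}

\begin{proof}
We use the following criterion \cite[Proposition 2.1]{opr}. If $x \leq my$ for some $m$, and $f(x) < 1$ for every additive order preserving map $f \colon \Cu(A) \to [0,\infty]$ with $f(y) = 1$, then $x <_{s} y$.

Let $a \in \Id(b) \cap \Id(c)$, let $\epsilon > 0$, and put $x = [(a-\epsilon)_{+}]$. Then $x \leq m[b]$ for some $m$. Let $f$ be as above with $f([b]) = 1$. The formula $\lambda(z) = \sup_{z' \ll z} f(z')$ defines a functional \cite[Lemma 4.7]{ers}, and $\lambda([b]) \leq 1$. Since $A$ is traceless, $\lambda([b]) = 0$. Hence $f(x) \leq \lambda([a]) = 0$, and so $x <_{s} [b]$. Likewise $x <_{s} [c]$. Therefore $(a-\epsilon)_{+} \precsim b \oplus c$ for every $\epsilon > 0$.
\end{proof}

\begin{proposition}\label{prop:perm}
The two-summand property passes to hereditary C*-subalgebras and to quotients. A C*-algebra with this property has no finite dimensional irreducible representation.
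\end{proposition}

\begin{proof}
Cuntz subequivalence in a hereditary C*-subalgebra agrees with Cuntz subequivalence in the ambient algebra. This proves the statement about hereditary C*-subalgebras.

Let $\bar{a}, \bar{b}, \bar{c}$ be positive elements of a quotient of $A \otimes \K$ with $\bar{a} \in \Id(\bar{b}) \cap \Id(\bar{c})$. Choose positive lifts $b$ and $c$. The intersection of two ideals equals their product, so $\Id(b) \cap \Id(c)$ maps onto $\Id(\bar{b}) \cap \Id(\bar{c})$. Thus $\bar{a}$ has a positive lift $a \in \Id(b) \cap \Id(c)$. From $a \precsim b \oplus c$ we get $\bar{a} \precsim \bar{b} \oplus \bar{c}$.

Finally, a comparison of ranks shows that $M_{n}(\mathbb{C})$ does not have the two-summand property.
\end{proof}

The next definition is a localized form of the $2$-splitting property of Thiel and Vilalta \cite{tv}. The two elements are not required to be equivalent.

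\begin{definition}
Let $K \subset \widehat{A}$. We say that $A$ \textbf{splits over $K$} if there are $b,c \in A_{+}$ such that $bc = 0$, and $\pi(b) \neq 0$ and $\pi(c) \neq 0$ for all $\pi \in K$.
\end{definition}

We say that $d \in A$ \textbf{has norm one on $K$} if $\norm{\pi(d)} = 1$ for all $\pi \in K$.

\begin{lemma}\label{lem:cover}
Let $K \subset \widehat{A}$ be compact, and let $D \subset A$ be a C*-subalgebra with $\pi(D) \neq 0$ for all $\pi \in K$. Then $D$ contains a positive contraction that has norm one on $K$.
\end{lemma}

\begin{proof}
The open sets $\{\pi : \norm{\pi(d)} > 1\}$, for $d \in D_{+}$, cover $K$. Choose a finite subcover, add the corresponding elements, and apply the function $t \mapsto \min(t,1)$.
\end{proof}

\section{SPLITTING LEMMAS}\label{sec:split}

In this section $A$ is an arbitrary C*-algebra and $K \subset \widehat{A}$ is compact. The first lemma shows that a strict inequality in each representation is enough to produce orthogonal elements.

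\begin{lemma}\label{lem:criterion}
Let $b \in A_{+}$. Suppose that $\min \spec(\pi(b)) < 1 \leq \norm{\pi(b)}$ for every $\pi \in K$. Then $A$ splits over $K$.
\end{lemma}

\begin{proof}
For $0 < \theta < 1$, set $D_{\theta} = \overline{(\theta-b)_{+}A(\theta-b)_{+}}$. Then $\pi(D_{\theta}) \neq 0$ if and only if $\min \spec(\pi(b)) < \theta$. The open sets $\{\pi : \pi(D_{\theta}) \neq 0\}$ increase with $\theta$ and cover $K$, so one of them contains $K$. For this $\theta$, Lemma \ref{lem:cover} gives $c \in (D_{\theta})_{+}$ of norm one on $K$. The element $(b-\theta)_{+}$ is orthogonal to $c$ and vanishes at no point of $K$.
\end{proof}

\begin{lemma}\label{lem:nonscalar}
Let $h \in A$ be self-adjoint. If $\pi(h) \notin \mathbb{C}1$ for every $\pi \in K$, then $A$ splits over $K$.
\end{lemma}

\begin{proof}
For $\theta \in \mathbb{R}$, let $J_{\theta}$ be the ideal generated by $(\theta-h)_{+}A(\theta-h)_{+}$, and set
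\[
E_{\theta} = \overline{(h-\theta)_{+}A(h-\theta)_{+}} \cap J_{\theta}.
\]
Then $\pi(E_{\theta}) \neq 0$ if and only if $\min \spec(\pi(h)) < \theta < \max \spec(\pi(h))$. Each $\pi \in K$ satisfies this for some $\theta$. By compactness, there are $\theta_{1}, \dots, \theta_{r}$ and $b_{i} \in (E_{\theta_{i}})_{+}$ such that $b = \sum_{i} b_{i}$ satisfies $\norm{\pi(b)} \geq 1$ for all $\pi \in K$.

Fix $\pi \in K$, and let $\theta$ be the least $\theta_{i}$ for which $\pi(b_{i}) \neq 0$. Then $\pi(J_{\theta}) \neq 0$, so $\pi((\theta-h)_{+}) \neq 0$. If $\theta_{i} \geq \theta$, then $b_{i}(\theta-h)_{+} = 0$. If $\theta_{i} < \theta$, then $\pi(b_{i}) = 0$. Hence $\pi(b)$ has a nonzero kernel, and Lemma \ref{lem:criterion} applies.
\end{proof}

We now come to the gluing lemma. It combines one projection over a closed set with three orthogonal elements over the rest of $K$.

\begin{lemma}\label{lem:glue}
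Let $I$ be an ideal of $A$. Let $L \subset \widehat{A}$ be a compact set that contains every $\pi \in K$ with $\pi(I) \neq 0$. Suppose that

(1) there is a projection $p \in A/I$ such that $\pi(p) \neq 0$ and $\pi(p) \neq 1$ for every $\pi \in K \cap \widehat{A/I}$, and

(2) there are pairwise orthogonal $d_{0}, d_{1}, d_{2} \in A_{+}$ such that $\pi(d_{i}) \neq 0$ for every $\pi \in L$ and every $i$.

\noindent Then $A$ splits over $K$.
\end{lemma}

\begin{proof}
We construct an element $b$ to which Lemma \ref{lem:criterion} applies. Each positive contraction chosen below is supplied by Lemma \ref{lem:cover}.

\emph{Step 1: elements with nested supports.} Choose a positive contraction $w \in \Id(d_{0}) \cap \Id(d_{1}) \cap \Id(d_{2})$ of norm one on $L$, and set
\[
L' = \{\pi \in \widehat{A} : \norm{\pi(w)} \geq 1/2\}.
\]
This set is compact, and no $d_{i}$ vanishes at a point of $L'$. Choose positive contractions
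\[
s \in \Her(d_{0}) \cap \Id((w-1/2)_{+}) \quad \text{and} \quad e \in \Her(d_{2}) \cap \Id(d_{1})
\]
such that $s$ has norm one on $L$ and $e$ has norm one on $L'$. Set $k = d_{1}+d_{2}$. Then $sk = 0$, $ed_{1} = 0$, and $e, d_{1} \in \Her(k)$. Moreover, for $\pi \in \widehat{A}$,
\begin{equation}\label{eq:nested}
\pi(s) \neq 0 \ \Longrightarrow \ \pi \in L', \qquad \pi(e) \neq 0 \ \Longrightarrow \ \pi(d_{1}) \neq 0.
\end{equation}

\emph{Step 2: shrinking $p$.} A bar denotes the image in $A/I$. Set $F = K \cap \widehat{A/I}$, which is compact. We claim that there is $c \in A/I$ such that $0 \leq c \leq p$, $c$ has norm one on $F$, and
\begin{equation}\label{eq:quot}
\pi\big(\bar{k}(1-c)\bar{k}\big) \neq 0 \quad \text{for all } \pi \in L' \cap \widehat{A/I}.
\end{equation}

Let $J$ be the ideal of $A/I$ generated by $(1-p)\bar{k}$, and set $c_{0} = p - p\bar{e}p$. If $\pi \in \widehat{A/I}$ vanishes on $J$, then $\pi(p)$ acts as a unit on $\pi(\Her(k))$. In that case $\pi(c_{0}) = \pi(p) - \pi(e)$.

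Suppose $\pi \in F$ and $\pi(J) = 0$. If $\pi(e) = 0$, then $\pi(c_{0}) = \pi(p) \neq 0$. If $\pi(e) \neq 0$, then $\pi(c_{0})\pi(d_{1}) = \pi(d_{1})$, which is nonzero by \eqref{eq:nested}. In both cases $\norm{\pi(c_{0})} = 1$. So neither $J$ nor $p$ vanishes at any point of the compact set
\[
F_{0} = \{\pi \in F : \norm{\pi(c_{0})} \leq 1/2\}.
\]
Choose a positive contraction $j \in p(A/I)p \cap J$ of norm one on $F_{0}$. Let $c$ be the result of applying $t \mapsto \min(t,1)$ to $2c_{0}+j$. Then $0 \leq c \leq p$, and $c$ has norm one on $F$.

To prove \eqref{eq:quot}, let $\pi \in L' \cap \widehat{A/I}$ and suppose that $\pi(\bar{k}(1-c)\bar{k}) = 0$. Since $1-c \geq 1-p$, we get $\pi(J) = 0$. Hence
\[
\pi(c) \leq 2\pi(c_{0}) \leq 2(1-\pi(e)).
\]
Also, $\pi(c)$ acts as a unit on $\pi(\Her(k))$. Therefore
\[
\pi(e)^{2} = \pi(e)\pi(c)\pi(e) \leq 2\pi(e)^{2}(1-\pi(e)).
\]
This is impossible, because $1 \in \spec(\pi(e))$. The claim is proved.

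\emph{Step 3: lifting $c$.} Let $c_{1} \in A$ be a positive contraction that lifts $c$. The set
\[
L_{0} = \{\pi \in L' : \pi(k(1-c_{1})k) = 0\}
\]
is compact. Every $\pi \in L_{0}$ satisfies $\pi(k) \neq 0$, and it satisfies $\pi(I) \neq 0$ by \eqref{eq:quot}. Choose a positive contraction $u \in \Her(k) \cap I$ of norm one on $L_{0}$, and set
\[
c_{2} = c_{1}^{1/2}(1-u)c_{1}^{1/2}.
\]
Then $c_{2}$ lifts $c$, and $0 \leq c_{2} \leq c_{1}$. We have
\begin{equation}\label{eq:lift}
\pi(k(1-c_{2})k) \neq 0 \quad \text{for all } \pi \in L'.
\end{equation}
For $\pi \notin L_{0}$ this follows from $c_{2} \leq c_{1}$. For $\pi \in L_{0}$ we have $\pi(c_{1})\pi(k) = \pi(k)$, so $\pi(k(1-c_{2})k) = \pi(kuk)$. This is nonzero, since $u \in \Her(k)$ and $\pi(u) \neq 0$.

\emph{Step 4: conclusion.} Set $b = s + c_{2}$, and let $\pi \in K$. If $\pi(I) \neq 0$, then $\pi \in L$ and $\norm{\pi(s)} = 1$. If $\pi(I) = 0$, then $\pi \in F$ and $\norm{\pi(c_{2})} = 1$. Thus $\norm{\pi(b)} \geq 1$.

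Suppose $\pi(s) \neq 0$. Then $\pi \in L'$ by \eqref{eq:nested}. Since $sk = 0$, we see from \eqref{eq:lift} that $\pi(k(1-b)k)$ is positive and nonzero. Hence $\min \spec(\pi(b)) < 1$. Suppose instead that $\pi(s) = 0$. Then $\pi \notin L$, so $\pi(I) = 0$ and $\pi(b) = \pi(c) \leq \pi(p)$. Since $\pi(p) \neq 1$, we get $\min \spec(\pi(b)) = 0$. By Lemma \ref{lem:criterion}, $A$ splits over $K$.
\end{proof}

\begin{corollary}\label{cor:pullback}
Let $B$ be a unital C*-algebra with ideals $I_{1}$ and $I_{2}$ such that $I_{1} \cap I_{2} = 0$. If $B/I_{1}$ and $B/I_{2}$ are properly infinite, then $B$ contains two orthogonal full positive elements.
\end{corollary}

\begin{proof}
We apply Lemma \ref{lem:glue} with $K = \widehat{B}$, $I = I_{1}$, and $L = \widehat{B/I_{2}}$. Let $p$ be the range projection of one of two isometries in $B/I_{1}$ with orthogonal ranges. Choose pairwise orthogonal full projections $q_{0}, q_{1}, q_{2}$ in $B/I_{2}$, and lift $q_{0}+2q_{1}+3q_{2}$ to a self-adjoint element of $B$. Functional calculus gives pairwise orthogonal positive lifts $d_{i}$ of the $q_{i}$.
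\end{proof}

\section{THE UNITAL CASE}\label{sec:unital}

\begin{proposition}\label{prop:unit}
A unital C*-algebra with the two-summand property is properly infinite.
\end{proposition}

\begin{proof}
Suppose that $B$ is a counterexample. Let $(J_{\alpha})$ be a chain of ideals of $B$, and let $J$ be the closure of its union. If $B/J$ is properly infinite, then there is $x \in M_{1,2}(B)$ with $x^{*}x - 1_{2} \in M_{2}(J)$. For some $\alpha$, the image of $x^{*}x$ in $M_{2}(B/J_{\alpha})$ is invertible, and then $B/J_{\alpha}$ is properly infinite. By Zorn's lemma and Proposition \ref{prop:perm}, we may therefore assume that $B/I$ is properly infinite for every nonzero ideal $I$.

Let $\pi_{0} \in \widehat{B}$. It is infinite dimensional by Proposition \ref{prop:perm}. By Kadison's transitivity theorem, there is a self-adjoint $h \in B$ such that $\pi_{0}(h)$ has three distinct eigenvalues. So there are pairwise orthogonal $d_{0}, d_{1}, d_{2} \in B_{+}$ with $\pi_{0}(d_{i}) \neq 0$. The ideal $\Id(d_{0}) \cap \Id(d_{1}) \cap \Id(d_{2})$ is nonzero. Choose a positive element $w$ of norm one in it, and set
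\[
I = \Id((w-1/2)_{+}), \qquad L = \{\pi \in \widehat{B} : \norm{\pi(w)} \geq 1/2\}.
\]
Since $I \neq 0$, the quotient $B/I$ contains a projection $p$ such that $p$ and $1-p$ are full. By Lemma \ref{lem:glue} with $K = \widehat{B}$, there are orthogonal full elements $b,c \in B_{+}$. Then $1 \oplus 1 \precsim b \oplus c \precsim 1$, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:full}
Let $B$ be a unital C*-algebra with the two-summand property. Then $1 \oplus 1 \precsim d$ for every full $d \in B_{+}$.
\end{theorem}

\begin{proof}
Set $D = \Her(d)$. Choose $\epsilon > 0$ such that $(d-\epsilon)_{+}$ is full in $B$. It is then full in $D$, so $\widehat{D} = \{\pi \in \widehat{D} : \norm{\pi(d)} \geq \epsilon\}$ is compact. Choose continuous functions $f, g \colon [0,\infty) \to [0,1]$ as follows. The function $f$ is nonzero exactly on $(\epsilon/3, 2\epsilon/3)$. The function $g$ equals $1$ on $[\epsilon/3, 2\epsilon/3]$ and vanishes outside $(0,\epsilon)$. Let $I$ be the ideal of $D$ generated by $f(d)$, and set
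\[
L = \{\pi \in \widehat{D} : \norm{\pi(g(d))} \geq 1\}.
\]
Then $L$ is compact and contains every $\pi$ with $\pi(I) \neq 0$. We check the two conditions of Lemma \ref{lem:glue} for $K = \widehat{D}$.

The spectrum of the image $\bar{d}$ of $d$ in $D/I$ does not meet $(\epsilon/3, 2\epsilon/3)$. So the spectral projection $q$ of $\bar{d}$ for $[2\epsilon/3,\infty)$ lies in $D/I$. It is full, because it acts as a unit on $(\bar{d}-\epsilon)_{+}$. By Propositions \ref{prop:perm} and \ref{prop:unit}, $q(D/I)q$ is properly infinite. Hence there is a projection $p \leq q$ such that $p$ and $q-p$ are full in $D/I$. This gives (1).

The elements $g(d)$ and $(d-\epsilon)_{+}$ are orthogonal, and the second is full. By the two-summand property,
\[
g(d)^{\oplus 3} \precsim g(d) \oplus (d-\epsilon)_{+} \precsim d.
\]
By \ref{sec:conv}(5), there are $x_{0}, x_{1}, x_{2} \in D$ with $x_{i}^{*}x_{j} = \delta_{ij}(g(d)-1/2)_{+}$. The elements $d_{i} = x_{i}x_{i}^{*}$ are pairwise orthogonal and vanish at no point of $L$. This gives (2).

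Thus $D$ contains two orthogonal full positive elements $b$ and $c$. They are also full in $B$, and so $1 \oplus 1 \precsim b \oplus c \precsim d$.
\end{proof}

\begin{remark}
The fullness of $d$ was used to obtain the compact set $L$. For a general positive element, the same construction leads to the intersection of two compact subsets of the spectrum, and such an intersection need not be compact. We will reach general elements by a perturbation instead.
\end{remark}

\section{THE PERTURBATION THEOREM}\label{sec:pert}

In the next lemma we choose elements whose equality with prescribed ones would put an isometry both inside and outside the range of another. An argument of this kind, with four elements, is used in \cite{oai} for purely infinite C*-algebras. The version below needs only full elements. The completion of a contraction to an isometric column is modelled on Kakutani's fixed point free map of the Hilbert ball \cite{kakutani}.

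\begin{lemma}\label{lem:avoid}
Let $B$ be a unital C*-algebra with the two-summand property, and let $a_{1}, a_{2} \in B$. Then there are $f_{1}, f_{2} \in B$ with $f_{1}^{*}f_{1} + f_{2}^{*}f_{2} = 1$ such that
\[
(\pi(a_{1}), \pi(a_{2})) \neq (\pi(f_{1}), \pi(f_{2})) \quad \text{for all } \pi \in \widehat{B}.
\]
\end{lemma}

\begin{proof}
Let $J$ be the ideal generated by $1 - a_{1}^{*}a_{1} - a_{2}^{*}a_{2}$. Let $d$ be the image of $a_{1}a_{1}^{*} + a_{2}a_{2}^{*}$ in $B/J$. Then $d$ is full. By Theorem \ref{thm:full} and \ref{sec:conv}(5), there are isometries $v, w \in B/J$ with $v^{*}w = 0$ and $vv^{*}, ww^{*} \in \Her(d)$. (If $J = B$, then $v = w = 0$.) Lift $v$ to a contraction $f_{2} \in B$, and set $f_{1} = (1-f_{2}^{*}f_{2})^{1/2}$. Then $f_{1} \in J$ and $f_{1}^{*}f_{1} + f_{2}^{*}f_{2} = 1$.

Suppose that $\pi(a_{i}) = \pi(f_{i})$ for $i = 1,2$. Then $\pi(J) = 0$. Hence $\pi(a_{1}) = 0$ and $\pi(a_{2}) = \pi(v)$, so $\pi(d) = \pi(vv^{*})$. It follows that $\pi(ww^{*}) \leq \pi(vv^{*})$. Since $v^{*}w = 0$, we get $\pi(w) = 0$. This is impossible for an isometry.
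\end{proof}

\begin{theorem}\label{thm:pert}
Let $B$ be a unital C*-algebra with the two-summand property. Let $h \in B$ be self-adjoint and let $\eta > 0$. Then there is a self-adjoint $z \in B$ with $\norm{z} \leq \eta$ such that $\pi(h+z) \notin \mathbb{C}1$ for all $\pi \in \widehat{B}$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:unit}, $B$ contains isometries $s_{0}, s_{1}, s_{2}$ with pairwise orthogonal ranges. Let $f_{1}, f_{2}$ be given by Lemma \ref{lem:avoid} for the elements $a_{i} = \eta^{-1}s_{i}^{*}hs_{0}$, $i = 1,2$. Set
\[
y = (s_{1}f_{1} + s_{2}f_{2})s_{0}^{*} \quad \text{and} \quad z = -\eta(y+y^{*}).
\]
Then $y$ is a partial isometry with $y^{2} = 0$, so $\norm{z} \leq \eta$. For $i = 1,2$,
\[
s_{i}^{*}(h+z)s_{0} = \eta(a_{i}-f_{i}).
\]
If $\pi(h+z)$ were a scalar, then $\pi$ would vanish on both of these elements. This contradicts the choice of $f_{1}$ and $f_{2}$.
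\end{proof}

\section{A CHARACTERIZATION OF PURE INFINITENESS}\label{sec:main}

\begin{theorem}[Main Theorem]\label{thm:main}
For any C*-algebra $A$, the following are equivalent.

(1) $A$ is purely infinite.

(2) $A$ is weakly purely infinite and has $1$-comparison.

(3) $A$ is traceless and has $1$-comparison.

(4) $A$ has the two-summand property.
\end{theorem}

\begin{proof}
(1) $\Rightarrow$ (2). If $[a] <_{s} [b]$, then $a \in \Id(b)$. Hence $a \precsim b$ by \ref{sec:conv}(6).

(2) $\Rightarrow$ (3). By \ref{sec:conv}(6), there is an $n$ such that $2nx \leq nx$ for all $x \in \Cu(A)$. So no functional takes a finite nonzero value.

(3) $\Rightarrow$ (4). This is Proposition \ref{prop:traceless}.

(4) $\Rightarrow$ (1). Let $a \in A_{+}$ and $\epsilon > 0$. Set $D = \Her(a)$ and
\[
K = \{\pi \in \widehat{D} : \norm{\pi(a)} \geq \epsilon\}.
\]
Let $J$ be the ideal of $D$ generated by $a(\epsilon/2-a)_{+}$. The image of $a$ in $D/J$ is strictly positive, and its spectrum does not meet $(0,\epsilon/2)$. So $D/J$ is unital or zero. It has the two-summand property by Proposition \ref{prop:perm}. Apply Theorem \ref{thm:pert} in $D/J$ and lift the perturbation. We obtain a self-adjoint $z \in D$ with $\norm{z} \leq \epsilon/5$ such that $\pi(a+z) \notin \mathbb{C}1$ for all $\pi \in \widehat{D/J}$.

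We claim that $\pi(a+z) \notin \mathbb{C}1$ for all $\pi \in K$. Suppose that $\pi \in K$ and $\pi(a+z) = \lambda 1$. Then the spectrum of $\pi(a)$ lies in $[\lambda-\epsilon/5, \lambda+\epsilon/5]$ and contains a number that is at least $\epsilon$. Hence $\pi(a) \geq 3\epsilon/5$, and so $\pi(J) = 0$. This contradicts the choice of $z$.

By Lemma \ref{lem:nonscalar}, there are orthogonal $b, c \in D_{+}$ that vanish at no point of $K$. Every $\pi \in \widehat{D}$ that does not vanish on $(a-\epsilon)_{+}$ lies in $K$. Thus $(a-\epsilon)_{+} \in \Id(b) \cap \Id(c)$. By (4),
\[
(a-\epsilon)_{+} \oplus (a-\epsilon)_{+} \precsim b \oplus c \precsim a.
\]
Since $\epsilon$ was arbitrary, $a \oplus a \precsim a$.
\end{proof}

\begin{corollary}
Every traceless C*-algebra with $1$-comparison is strongly purely infinite.
\end{corollary}

\begin{proof}
Every purely infinite C*-algebra is strongly purely infinite by \cite{oai}. Now apply Theorem \ref{thm:main}.
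\end{proof}

The next result adapts Robert's argument \cite{robert} that finite nuclear dimension implies comparison. We write $A_{\omega}$ for the ultrapower of $A$ along a free ultrafilter on $\mathbb{N}$.

\begin{corollary}
Let $A$ be a C*-algebra, and let $B_{0}$ and $B_{1}$ be purely infinite C*-algebras. Suppose there are completely positive contractive order zero maps $\varphi_{i} \colon A \to B_{i}$ and $\psi_{i} \colon B_{i} \to A_{\omega}$ such that $\psi_{0}\varphi_{0} + \psi_{1}\varphi_{1}$ is the canonical inclusion of $A$ in $A_{\omega}$. Then $A$ is purely infinite.
\end{corollary}

\begin{proof}
Tensor all the maps with $\operatorname{id}_{\K}$ and keep the same names. By \cite[Corollaries 4.3 and 4.5]{wz}, the resulting maps have order zero and preserve Cuntz subequivalence and direct sums. For positive elements, $a \in \Id(b)$ if and only if each $(a-\epsilon)_{+}$ is Cuntz below some $b^{\oplus m}$. So the maps also preserve the relation $a \in \Id(b)$.

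Let $a, b_{0}, b_{1} \in (A \otimes \K)_{+}$ with $a \in \Id(b_{0}) \cap \Id(b_{1})$. Since $B_{i}$ is purely infinite, $\varphi_{i}(a) \precsim \varphi_{i}(b_{i})$. Hence
\[
\psi_{i}\varphi_{i}(a) \precsim \psi_{i}\varphi_{i}(b_{i}) \leq b_{i}.
\]
It follows that $a = \psi_{0}\varphi_{0}(a) + \psi_{1}\varphi_{1}(a) \precsim b_{0} \oplus b_{1}$ in $A_{\omega} \otimes \K$, and therefore in $A \otimes \K$. Thus $A$ has the two-summand property.
\end{proof}

\begin{remark}
Let $\iota_{1}$ and $\iota_{2}$ be the canonical embeddings of $\mathcal{O}_{\infty}$ in the full unital free product $\mathcal{O}_{\infty} * \mathcal{O}_{\infty}$, and set
\[
E = \{f \in C([0,1], \mathcal{O}_{\infty} * \mathcal{O}_{\infty}) : f(0) \in \iota_{1}(\mathcal{O}_{\infty}),\ f(1) \in \iota_{2}(\mathcal{O}_{\infty})\}.
\]
By \cite[Corollary 3.4]{rrt}, $E$ is a pullback of two properly infinite C*-algebras and is not properly infinite. So the conclusion of Corollary \ref{cor:pullback} cannot be strengthened to proper infiniteness. We do not know whether $E$ contains $m$ pairwise orthogonal full positive elements for every $m$. This is the first obstacle to extending the method of this paper to $m$-comparison for all $m$.
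\end{remark}

\end{document}
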